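\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}

\numberwithin{equation}{section}

\newcommand{\muu}{{\boldsymbol{\mu}}}
\newcommand{\alphaa}{{\boldsymbol{\alpha}}}
\newcommand{\betaa}{{\boldsymbol{\beta}}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Tc}{{\mathcal T}^{\mathrm{can}}}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{case}[equation]{}

\title[The gap theorem for canonical thresholds]
{A short proof of the gap theorem for $3$-dimensional canonical thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Prokhorov's theorem that $5/6$ is the largest
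$3$-dimensional canonical threshold below $1$. It uses neither the list of
terminal singularities nor the theorems on their minimal discrepancies.
\end{abstract}
\maketitle

\section{Introduction}

For a nonzero effective $\QQ$-Cartier Weil divisor $S$ on a canonical germ
$(X\ni P)$, the \emph{canonical threshold} $\ct(X,S)$ is the largest $c$ such
that $(X,cS)$ is canonical, that is, $a(F,K_X+cS)\ge 0$ for every exceptional
divisor $F$ over $X$. Write $\Tc_3\subset[0,\,1]$ for the set of these numbers
in dimension three, and put
\[
\epsilon_3^{\mathrm{can}}:=1-\sup(\Tc_3\setminus\{1\}).
\]
This note contains a new proof of the following two results of
Yu.~Prokhorov \cite{Pro}.

\begin{theorem}
\label{main-1}
$\epsilon_3^{\mathrm{can}}=1/6$.
\end{theorem}

\begin{theorem}
\label{main-2}
Suppose that $S$ is an effective $\QQ$-Cartier Weil divisor on a terminal
threefold germ $(X\ni P)$ and that $(X,S)$ is not canonical. Then
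$\ct(X,S)\le 5/6$ if $X$ is smooth at $P$, and $\ct(X,S)\le 4/5$ otherwise.
Both bounds are attained.
\end{theorem}

The second theorem implies the first. Indeed, let $X$ be canonical with
$\ct(X,S)>5/6$, and take a projective crepant birational morphism
$h\colon X'\to X$ with $X'$ terminal \cite[Th.~6.23]{KM}. The $h$-exceptional
divisors have discrepancy $0$, so none of them occurs in $S':=h^*S$. Hence $S'$
has integer coefficients, and $(X,sS)$ is canonical exactly when $(X',sS')$ is.
Theorem~\ref{main-2}, applied at each point of $X'$, shows that $(X',S')$ is
canonical. So $\ct(X,S)=1$.

The proof in \cite{Pro} relies on the classification of terminal singularities
\cite{MS}, \cite{Mori}, \cite{YPG} and on the existence of a divisor of
discrepancy $1/r$ over a singular terminal point of index $r$
\cite{Kaw92}, \cite{Mar}, which is established type by type. It also needs a
case analysis to find weighted blowups whose exceptional divisors have a
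reduced non-toric component. Much more is now known about $\Tc_3$. Stepanov
\cite{Ste} determined its part in $[4/5,\,1]$, starting from
Theorem~\ref{main-2}, and J.-J.~Chen \cite{Chen} its part in $(1/2,\,1)$; for
the whole set see \cite{CCW}. These papers use, in addition, classification
results for divisorial contractions.

Here all these classifications are replaced by Reid's theorem that the
index-one cover of a terminal point is a hypersurface. We apply a single
inequality, Lemma~\ref{l-weight}, which is valid for every weight. In the
Gorenstein case it reduces the analysis of the exceptional divisors to one
line. In the non-Gorenstein case we add the inequalities attached to an element
of the covering group and to its inverse. This forces $K_X+S\sim 0$, whatever
the type of the singularity (Lemma~\ref{l-pair}).

Several ingredients are borrowed. The plan of passing to the cover through the
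relation $K_X+S\sim 0$ and the weights of Section~\ref{s-G} come from
\cite{Pro}, and our examples are minor variants of the ones given there.
Lemma~\ref{l-weight} is a version for pairs of Reid's criterion
\cite[Th.~4.6]{YPG}; Jiang \cite[Th.~2.4]{Jiang} also uses the different to
prove an inequality of this kind. Comparing a group element with its inverse is
a familiar device in the study of terminal points, cf.\ \cite{MS}, \cite{YPG}.

\section{Preliminaries}

\begin{case}
\label{facts}
\textbf{Standard facts.}
The ground field is $\CC$, and germs are taken in the analytic topology. Apart
from toric formulas and the recognition of Du Val equations (recalled in
Lemma~\ref{l-ADE}), we use the following.
\begin{enumerate}
\item[(a)]
A terminal threefold germ $(X\ni P)$ of index $r$ is the quotient of its
index-one cover $\pi\colon (X^\sharp\ni P^\sharp)\to(X\ni P)$ by a group
$G\simeq\muu_r$ acting freely outside $P^\sharp$. The germ $X^\sharp$ is
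terminal, and is either smooth or an isolated hypersurface singularity
\cite{Reid83}, \cite[\S 5.3]{KM}. Every $\QQ$-Cartier Weil divisor on
$X^\sharp$ is Cartier \cite[Lemma~5.1]{Kaw88}.
\item[(b)]
If $(X,D)$ is canonical, then so is $(X^\sharp,\pi^*D)$. If
$(X^\sharp,\pi^*D)$ is plt, then so is $(X,D)$ \cite[Prop.~5.20]{KM}.
\item[(c)]
If a Cartier divisor $T\subset X^\sharp$ is normal and log terminal, then
$(X^\sharp,T)$ is plt near $T$ \cite[Th.~5.50]{KM}.
\item[(d)]
Let $Z$ be a prime divisor on a normal variety $W$, with normalization
$\nu\colon Y\to Z$. Let $D\ge0$ be a $\QQ$-divisor not containing $Z$ such that
$K_W+Z+D$ is $\QQ$-Cartier. Then the residue map gives
$\nu^*(K_W+Z+D)=K_Y+\Delta$, where the different $\Delta$ is effective, and
equals $D|_Z$ wherever $W$ and $Z$ are smooth \cite[\S 3]{Sho},
\cite[\S 4.1]{Kol}.
\end{enumerate}
\end{case}

\begin{case}
\label{notation}
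\textbf{Notation.}
From now on $X$ and $S$ are as in Theorem~\ref{main-2} and $c:=\ct(X,S)$. Note
that $P\in S$. In proving the upper bounds we may, and do, assume that
\[
c>2/3.
\]
Put $S^\sharp:=\pi^*S$. By \ref{facts}(a) we can write
\[
X^\sharp=\{\phi=0\}\subset\CC^4,\qquad S^\sharp=\{\phi=\psi=0\},\qquad
P^\sharp=0,
\]
where $G$ acts diagonally in the coordinates $x_1,\dots,x_4$ and $\phi$, $\psi$
are semi-invariants vanishing at $0$. When $X^\sharp$ is smooth, we take
$\phi=x_4$ invariant and $\psi$ independent of $x_4$. The fixed subspace of an
element $g\neq 1$ of $G$ meets the hypersurface $X^\sharp$ only at $0$, so its
dimension is at most $1$.

A \emph{weight} is a vector with positive entries in the lattice
\[
N:=\{\alphaa\in\QQ^4\mid
\diag(e^{2\pi i\alpha_1},\dots,e^{2\pi i\alpha_4})\in G\}\supset\ZZ^4.
\]
We write $|\alphaa|$ for the sum of the entries of $\alphaa$, and
$v_\alphaa(h)$ for the least $\alphaa$-degree of a monomial occurring in a
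series $h$. The same notation is used in three variables.
\end{case}

\begin{lemma}
\label{l-weight}
Every weight $\alphaa$ satisfies
\[
c\,v_\alphaa(\psi)\le|\alphaa|-1-v_\alphaa(\phi).
\]
\end{lemma}

\begin{proof}
The claim is that $|\alphaa|-v_\alphaa(\phi)-c\,v_\alphaa(\psi)\ge1$. The left
side is homogeneous of degree one, so we may assume that $\alphaa$ is primitive
in $N$. Let $W:=\CC^4/G$ and let $H$ be the divisor $\{\psi=0\}/G$. The map
$\CC^4\to W$ is \'etale in codimension one and along $X^\sharp\setminus\{0\}$.
In particular, $W$ is smooth along $X\setminus\{P\}$ and
$(K_W+X+cH)|_X=K_X+cS$.

Let $\sigma\colon W'\to W$ be the weighted blowup with weight $\alphaa$. Its
exceptional locus $E=\sigma^{-1}(P)$ is a $\QQ$-Cartier prime divisor. For the
proper transforms $X'$ and $H'$ the toric formulas \cite[(4.8)]{YPG} give
\[
K_{W'}+X'+cH'=\sigma^*(K_W+X+cH)+\delta E,
\]
where $\delta=|\alphaa|-1-v_\alphaa(\phi)-c\,v_\alphaa(\psi)$. Let
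$\nu\colon Y\to X'$ be the normalization and $f:=\sigma\circ\nu\colon Y\to X$.
By \ref{facts}(d),
\[
K_Y+\Delta=f^*(K_X+cS)+\delta\,\nu^*E,\qquad \Delta\ge0,\quad f_*\Delta=cS.
\]
The effective $\QQ$-Cartier divisor $\nu^*E$ has support
$f^{-1}(P)\neq\emptyset$. For any of its components $F$ we get
\[
0\le a(F,K_X+cS)=\delta\mult_F\nu^*E-\mult_F\Delta.
\]
Hence $\delta\ge0$.
\end{proof}

\begin{lemma}
\label{l-DV}
Suppose that $K_X+S$ is Cartier. Then $(X^\sharp,S^\sharp)$ is not plt, and
$P^\sharp$ is an isolated singular point of $S^\sharp$ which is not Du Val.
\end{lemma}

\begin{proof}
The discrepancies of $(X,S)$ are integers, so some exceptional divisor has
discrepancy $\le-1$. Thus $(X,S)$ is not plt, and by \ref{facts}(b) neither is
$(X^\sharp,S^\sharp)$. By \ref{facts}(c) the germ $S^\sharp$ is neither smooth
nor Du Val. If $S$ had multiplicity $\ge2$ along a curve, blowing up this curve
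would give a divisor $F$ with $a(F,K_X+cS)\le1-2c<0$. So the singularity is
isolated.
\end{proof}

\section{Gorenstein case}
\label{s-G}

We first recall a classical property of surface singularities.

\begin{lemma}
\label{l-ADE}
Let $\eta(x,y,z)=0$ define an isolated singular point which is not Du Val. In
suitable coordinates there is a vector $\betaa\in\ZZ_{>0}^3$ such that
$|\betaa|\le6$ and $v_\betaa(\eta)\ge|\betaa|$.
\end{lemma}

\begin{proof}
If $\ord_0\eta\ge3$, take $\betaa=(1,1,1)$. Otherwise the splitting lemma gives
$\eta=x^2+\xi(y,z)$. Such an isolated singularity is of type $A$ if
$\ord_0\xi=2$. If $\ord_0\xi=3$, it is of type $D$ when the cubic part of $\xi$
is not a cube, and of type $E_6$, $E_7$ or $E_8$ when the cubic part is $y^3$
and one of $z^4$, $yz^3$, $z^5$ occurs in $\xi$; see \cite[4.25]{KM}. Two
possibilities remain. Either $\ord_0\xi\ge4$, and we take $\betaa=(2,1,1)$; or,
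after a linear change, $\xi-y^3$ has order $\ge4$ and contains none of these
three monomials, and we take $\betaa=(3,2,1)$.
\end{proof}

\begin{lemma}
\label{l-G}
Let $r=1$. Then $c\le5/6$ if $X$ is smooth, and $c\le4/5$ if $X$ is singular.
\end{lemma}

\begin{proof}
The group $G$ is trivial, so we are free to change coordinates; call them
$x,y,z,t$. The divisor $K_X+S$ is Cartier, so by Lemma~\ref{l-DV} we can apply
Lemma~\ref{l-ADE} to an equation of $S$ in $\CC^3$.

If $X$ is smooth, then $\phi=t$ and $\psi=\psi(x,y,z)$. Choose $x,y,z$ and
$\betaa$ for $\psi$ as in Lemma~\ref{l-ADE}, and put $d:=|\betaa|\le6$.
Lemma~\ref{l-weight} for $\alphaa=(\betaa,1)$ gives $cd\le d-1$, so $c\le5/6$.

If $X$ is singular, Lemma~\ref{l-weight} for $(1,1,1,1)$ gives
$c\ord_0\psi\le3-\ord_0\phi\le1$. Hence $\ord_0\psi=1$, and we may assume that
\[
\psi=t,\qquad \phi=\eta(x,y,z)+t\,\zeta(x,y,z,t),\qquad \zeta(0)=0.
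\]
Choose $x,y,z$ and $\betaa$ for $\eta$ as in Lemma~\ref{l-ADE}, put
$d:=|\betaa|\le6$, and take $\alphaa=(\betaa,d-1)$. Both $\eta$ and $t\zeta$
have $v_\alphaa\ge d$. So Lemma~\ref{l-weight} gives
\[
c(d-1)\le(2d-1)-1-d=d-2,
\]
and $c\le4/5$.
\end{proof}

Neither bound can be improved.

\begin{example}[cf.\ {\cite[\S 3]{Pro}}]
\label{ex}
For $n\in\{5,6\}$ let
\[
X=\{x^2+y^3+z^6+z^{6-n}t=0\}\subset\CC^4,\qquad S=X\cap\{t=0\}.
\]
Then $X\simeq\CC^3$ for $n=6$, and $X$ has a terminal point of type $cA_1$ for
$n=5$. We check that $\ct(X,S)=(n-1)/n$.

Both $X$ and $S$ are smooth outside $0$ and stable under the action of $\CC^*$
with weights $(3,2,1,n)$. The weighted blowup $f\colon Y\to X$ with these
weights and the proper transform of $S$ are
\[
Y=\bigl((X\setminus\{0\})\times\CC\bigr)/\CC^*,\qquad
S_Y=\bigl((S\setminus\{0\})\times\CC\bigr)/\CC^*,
\]
where $\CC^*$ acts on $\CC$ with weight $-1$. The action on $S\setminus\{0\}$
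is free, so $S_Y$ is smooth and lies in the smooth locus of $Y$. The orbits
with nontrivial stabilizer give points of $Y$ of types $\frac12(1,1,1)$ and
$\frac13(2,1,-1)$ for $n=6$, and one point of type $\frac15(3,2,-1)$ for $n=5$.
These are terminal, so $(Y,S_Y)$ is canonical. The exceptional divisor $F$ is
irreducible, and in the chart $z\neq0$ one finds $a(F,K_X)=(6+n)-1-6=n-1$ and
$\mult_Ff^*S=n$. Thus
\[
K_Y+sS_Y=f^*(K_X+sS)+(n-1-sn)F,
\]
and $(X,sS)$ is canonical exactly when $s\le(n-1)/n$.
\end{example}

\section{Non-Gorenstein case}

We return to the notation of \ref{notation}, now with $r>1$.

\begin{lemma}
\label{l-pair}
We have $\ord_0\psi=1$ and $K_X+S\sim0$.
\end{lemma}

\begin{proof}
For $g\in G\setminus\{1\}$ let $\alphaa(g)\in(0,\,1]^4$ be the weight with
$g=\diag(e^{2\pi i\alpha_j(g)})$. Put $v_g:=v_{\alphaa(g)}$ and
\[
a_g:=|\alphaa(g)|-1-v_g(\phi),\qquad m_g:=v_g(\psi).
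\]
Lemma~\ref{l-weight} says that $c\,m_g\le a_g$. For $h=\phi$ or $h=\psi$ we
have $h\circ g=e^{2\pi i v_g(h)}h$ and $v_g(h)>0$. Therefore
$v_g(h)+v_{g^{-1}}(h)$ is a positive integer.

Let $k\in\{0,1\}$ be the dimension of the fixed subspace of $g$. Then
$|\alphaa(g)|+|\alphaa(g^{-1})|=4+k$. If $k=1$, then $\phi$ does not vanish
identically on the fixed line, so $\phi\circ g=\phi$, and each of $v_g(\phi)$,
$v_{g^{-1}}(\phi)$ is a positive integer. For either value of $k$ we get
$v_g(\phi)+v_{g^{-1}}(\phi)\ge1+k$. Hence
\begin{equation}
\label{eq-sum}
c\,(m_g+m_{g^{-1}})\le a_g+a_{g^{-1}}\le(4+k)-2-(1+k)=1.
\end{equation}
Since $c>1/2$ and $m_g+m_{g^{-1}}$ is a positive integer,
\begin{equation}
\label{eq-m}
m_g+m_{g^{-1}}=1,\qquad\text{and so}\qquad 0<m_g<1.
\end{equation}

By \eqref{eq-m}, $G$ acts on $\psi$ through a faithful character, and $m_g=1/r$
for some $g$. All entries of $\alphaa(g)$ are at least $1/r$, so $\psi$
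contains a linear monomial. This is the first assertion.

Now put $b_g:=a_g-m_g$. For every $g\neq1$ we have $b_g\ge(c-1)m_g>-1/3$, while
$b_g+b_{g^{-1}}\le0$ by \eqref{eq-sum} and \eqref{eq-m}. Thus $|b_g|<1/3$. The
group $G$ acts on the form
\[
\omega=\frac{dx_1\wedge dx_2\wedge dx_3\wedge dx_4}{\phi\,\psi}
\]
through a character $\chi$, and $\chi(g)=e^{2\pi i b_g}$ for $g\neq1$. If
$\chi$ had order $n\ge2$, it would take the value $e^{2\pi i s}$ with
$s=\lfloor n/2\rfloor/n\in[1/3,\,1/2]$, contradicting $|b_g|<1/3$. So $\omega$
is invariant. Its residue along $X^\sharp$ is an invariant meromorphic $3$-form
with divisor $-S^\sharp$, and it descends to a form on $X$ with divisor $-S$.
\end{proof}

\begin{lemma}
\label{l-nG}
If $r>1$, then $c\le4/5$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{l-pair} and~\ref{l-DV}, the surface $S^\sharp$ is singular and
the pair $(X^\sharp,S^\sharp)$ is not plt, hence not canonical. If $X^\sharp$
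were smooth, $S^\sharp$ would be the surface $\psi(x_1,x_2,x_3)=0$ in $\CC^3$,
which is smooth because $\ord_0\psi=1$. So $X^\sharp$ is singular. By
\ref{facts}(b) and Lemma~\ref{l-G}, applied to $(X^\sharp,S^\sharp)$,
\[
c\le\ct(X^\sharp,S^\sharp)\le4/5.\qedhere
\]
\end{proof}

Lemmas~\ref{l-G} and~\ref{l-nG}, together with Example~\ref{ex}, prove
Theorem~\ref{main-2}.

\end{document}
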